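\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\LL{{\mathbb L}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\F{{\mathcal F}}
\newcommand\one{{\bf 1}}

\begin{document}

\title{A short proof of the central limit theorem for stationary random fields under an $\LL^1$-projective condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin, Merlev\`ede and Voln\'y extended Gordin's $\LL^1$ central limit theorem to fields indexed by $\Z^2$ whose normalized first absolute moments converge. We give a short proof of their theorem, under fewer assumptions, based on a one-dimensional moment formula and the parallelogram identity. The argument also characterizes orthomartingale approximation in every dimension. We show by an example that the central limit theorem they state for higher dimensions fails on $\Z^3$.
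\end{abstract}

\textit{Keywords:} Central limit theorem; random fields; orthomartingale approximation; coboundary; commuting filtrations.

\smallskip

\textit{MSC2020:} 60F05; 60G60.

\section{Introduction and main results}

Consider an ergodic automorphism $T$ of a probability space $(\Omega,\mathcal A,\p)$ and an increasing filtration $\F_i=T^{-i}\F_0$. Write $Uh=h\circ T$ and $S_n(h)=\sum_{i=0}^{n-1}U^ih$. Throughout, $\LL^2$-norms may be infinite, and $c=\sqrt{2/\pi}$ is the first absolute moment of the standard normal law. The starting point is a theorem of Gordin \cite{Go73}; see \cite{EJ} for a proof and \cite{Br} for its history.

\begin{theorem}[Gordin]
Let $f\in\LL^1$ be centered and $\F_0$-measurable. If $\sum_{i\ge0}\E(U^if|\F_0)$ converges in $\LL^1$ and $\liminf_n\|S_n(f)\|_1/\sqrt n<\infty$, then $S_n(f)/\sqrt n$ has a centered, possibly degenerate, normal limit law.
\end{theorem}

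Lin, Merlev\`ede and Voln\'y \cite{LMV} studied the analogue for random fields. We treat dimension two first and come to higher dimensions in Section \ref{sec:d}. References to statements of \cite{LMV} are to its arXiv version.

Let $T_1,T_2$ be commuting automorphisms, {\it each of them ergodic}, with associated operators $U,V$. Let $\F_{i,j}=T_1^{-i}T_2^{-j}\F_{0,0}$ be increasing in each index and {\it completely commuting}: for $h\in\LL^1$,
\[
\E\big(\E(h|\F_{i,j})\,\big|\,\F_{k,l}\big)=\E(h|\F_{i\wedge k,j\wedge l}).
\]
Put $E_1=\E(\cdot|\F_{-1,\infty})$ and $E_2=\E(\cdot|\F_{\infty,-1})$. Call $h\in\LL^1$ a {\it $U$-difference} if it is $\F_{0,\infty}$-measurable and $E_1h=0$, so that $(U^ih)_i$ is a martingale difference sequence. The $U$-differences form a vector space which is stable under $V$. The $V$-differences are defined symmetrically.

Fix a centered, $\F_{0,0}$-measurable $f\in\LL^1$ and set
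\[
S_{p,q}(h)=\sum_{i=0}^{p-1}\sum_{j=0}^{q-1}U^iV^jh,\qquad S_p=S_{p,1},\qquad a(p,q)=\frac{\|S_{p,q}(f)\|_1}{\sqrt{pq}} .
\]
Joint limits are always taken as the smallest index tends to infinity. The projective condition is that
\begin{equation}\label{proj}
G=\lim_{p,q}\sum_{i=0}^{p-1}\sum_{j=0}^{q-1}\E(U^iV^jf|\F_{0,0})\quad\text{exists in }\LL^1 .
\end{equation}
It leads to Voln\'y's decomposition \cite{V18}, which we rederive in Section \ref{sec:prel}:
\begin{equation}\label{dec}
f=m+(I-U)g_1+(I-V)g_2+(I-U)(I-V)g_3,
\end{equation}
where
\[
m=(I-E_1)(I-E_2)G,\quad g_1=E_1(I-E_2)G,\quad g_2=(I-E_1)E_2G,\quad g_3=E_1E_2G .
\]
These four functions are integrable and $\F_{0,0}$-measurable. Moreover $m$ and $g_2$ are $U$-differences, while $m$ and $g_1$ are $V$-differences.

The next three statements contain Theorems 3, 4 and 6 and Proposition 9 of \cite{LMV}. The first is about integrability.

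\begin{theorem}\label{th:int}
Assume \eqref{proj} and that the four quantities
\begin{equation}\label{liminf}
\liminf_pa(p,1),\quad \liminf_qa(1,q),\quad \liminf_p\liminf_qa(p,q),\quad \liminf_q\liminf_pa(p,q)
\end{equation}
are finite. Then $m$, $(I-U)g_1$ and $(I-V)g_2$ belong to $\LL^2$.
\end{theorem}

These assumptions do not make the coboundaries negligible.

\begin{theorem}\label{th:ce}
There is an example in which $f=(I-U)g\in\LL^2$ with $g$ integrable and $\F_{0,0}$-measurable, \eqref{proj} holds and the quantities \eqref{liminf} are finite, but $S_{p,q}(f)/\sqrt{pq}$ does not tend to $0$ in distribution.
\end{theorem}

The main theorem says that they are negligible as soon as $a(p,q)$ converges.

\begin{theorem}\label{th:clt}
Assume \eqref{proj} and that $a(p,q)$ has a finite limit. Then $m\in\LL^2$,
\[
\lim_{p,q}\frac{\|S_{p,q}(f-m)\|_1}{\sqrt{pq}}=0,
\]
and $S_{p,q}(f)/\sqrt{pq}$ converges in distribution to $\mathcal N(0,\|m\|_2^2)$.
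\end{theorem}

In \cite{LMV} the quantities \eqref{liminf} are also assumed finite. This forces the limit to be finite, and we need nothing else from it.

The idea of comparing the limit of $a(p,q)$ on the diagonal with its iterated limits belongs to \cite{LMV}. There it is carried out in four stages: Theorem \ref{th:int} is proved first; then $\|(I-U^p)g_1\|_2/\sqrt p$ is shown to be bounded; then a cross term is controlled by truncation and uniform integrability of squares; and finally a contradiction is obtained along extracted subsequences. Our proof needs none of these stages. Once infinite values are allowed, the one-dimensional theory gives the iterated limits exactly, and the parallelogram identity bounds the coboundary with no cross term to estimate.

Combining that identity with Fatou's lemma is the classical way of deducing mean convergence from convergence of norms; see Novinger \cite{No}. Criteria for orthomartingale approximation in $\LL^2$ were given by Peligrad and Zhang \cite{PZ}. Other sufficient conditions for the central limit theorem, which require $f\in\LL^2$, are due to Voln\'y and Wang \cite{VW} and to Cuny, Dedecker and Merlev\`ede \cite{CDM}.

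Theorem 10 of \cite{LMV} asserts, with a sketch of proof, that Theorem \ref{th:int} and the normal limit of Theorem \ref{th:clt} extend to every dimension. In Section \ref{sec:d} we prove the first assertion. The second is false in dimension three (Theorem \ref{th:ce3}), and we replace it by a sharp criterion. Theorem \ref{th:clt} depends only on Sections \ref{sec:prel} and \ref{sec:clt}.

\section{Examples}\label{sec:ex}

Like the examples of \cite{LMV}, ours are sums of linear fields driven by increasingly sparse noises. For $t\in\N=\{0,1,\dots\}$, let
\[
B_t=2^{-t}\sum_{0\le i<2^t}U^{-i},\qquad Q_t=B_t-B_{t+1}=\tfrac12(I-U^{-2^t})B_t .
\]
Thus $Q_t$ is a combination of the $U^{-i}$, $0\le i<2^{t+1}$, with coefficients $\pm2^{-t-1}$. If $Y\in\LL^2$ has orthogonal translates $U^iY$, then
\begin{equation}\label{filter}
\sum_{t\ge0}Q_tY=Y,\qquad \|S_p(Q_tY)\|_2^2\le p\,\min\Big(\frac p{2^t},\frac{2^t}p\Big)\|Y\|_2^2 .
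\end{equation}
Indeed, the series telescopes and $\|B_tY\|_2\to0$. The first bound follows from $\|Q_tY\|_2^2=2^{-t-1}\|Y\|_2^2$. The second holds because $B_t$ is a contraction and $\|(I-U^{-2^t})S_p(Y)\|_2^2\le2^{t+1}\|Y\|_2^2$.

Take independent symmetric variables $e_{t,i,j}$, where $|e_{t,i,j}|$ equals $4^t$ with probability $16^{-t}$ and $0$ otherwise. Let $T_1,T_2$ be the shifts in $i$ and $j$, and let $\F_{i,j}=\sigma(e_{t,k,l}:t\in\N,\ k\le i,\ l\le j)$. Then $e_t=e_{t,0,0}$ satisfies $\|e_t\|_2=1$ and $\|e_t\|_1=4^{-t}$. For $\lambda_t\in[0,1]$, put
\begin{equation}\label{ex}
f=\sum_{t\ge0}\lambda_tQ_te_t=(I-U)g,\qquad g=-\sum_{t\ge0}\lambda_t2^{t-1}U^{-1}B_t^2e_t\in\LL^1 .
\end{equation}
Condition \eqref{proj} holds, since $\sum_{i,j\ge0}\|\E(U^iV^jf|\F_{0,0})\|_1\le\sum_t2^{t+1}4^{-t}$. By independence and \eqref{filter},
\begin{equation}\label{exbound}
\frac{\|S_{p,q}(f)\|_2^2}{pq}\le\sum_{t\ge0}\lambda_t^2\min\Big(\frac p{2^t},\frac{2^t}p\Big)\le4 .
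\end{equation}
So the assumptions of Theorem \ref{th:int} always hold, and those of Theorem \ref{th:clt} hold if $\lambda_t\to0$. The choice $\lambda_t=1$ will give Theorem \ref{th:ce}.

\section{Proofs}

\subsection{Preliminaries}\label{sec:prel}

Besides the ergodic theorem, we use three published results.
\begin{itemize}
\item[(A)] (Billingsley \cite{Bi}, Ibragimov \cite{Ib}.) If $(U^iD)_i$ is an ergodic martingale difference sequence in $\LL^2$, then $S_n(D)/\sqrt n$ converges in distribution to $\mathcal N(0,\|D\|_2^2)$.
\item[(B)] (Burkholder \cite{Bu}.) For integrable martingale differences $D_1,\dots,D_n$ and $\lambda>0$, we have $\lambda\,\p(\sum D_i^2>\lambda^2)\le3\|\sum D_i\|_1$.
\item[(C)] (Voln\'y \cite{V15}.) Let a $\Z^d$-action have an ergodic generator and a stationary completely commuting filtration. If $m\in\LL^2$ is a martingale difference in each of the $d$ directions, then its sums over boxes, divided by the square root of the volume, converge in distribution to $\mathcal N(0,\|m\|_2^2)$ as all sides tend to infinity.
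\end{itemize}
In (A) and (C) the normalized sums have constant $\LL^2$-norm, so their first absolute moments converge too.

\medskip

\noindent{\bf Proof of \eqref{dec}.} The operator $E_1$ commutes with $V$ and $E_2$, and $E_2$ commutes with $U$. Hence $P_1=UE_1$ and $P_2=VE_2$ are commuting contractions of $\LL^1$. Complete commutation gives $P_1^iP_2^jf=\E(U^iV^jf|\F_{0,0})$. The partial sums $G_{p,q}$ in \eqref{proj} therefore satisfy
\[
f=G_{p+1,q+1}-P_1G_{p,q+1}-P_2G_{p+1,q}+P_1P_2G_{p,q},
\]
and in the limit $f=(I-P_1)(I-P_2)G$. Substitute $I-P_1=(I-E_1)+(I-U)E_1$ and the same identity for $P_2$, and expand. \hfill$\square$

\medskip

The following lemma is the theorem of Gordin and Esseen--Janson \cite{Go73,EJ}, stated so as to allow infinite variance. We include its classical proof.

\begin{lemma}\label{lem}
Let $h=D+(I-U)g$, where $D,g\in\LL^1$ and $(U^iD)_i$ is an ergodic martingale difference sequence. Then, in $[0,\infty]$,
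\[
\lim_n\frac{\|S_n(h)\|_1}{\sqrt n}=c\|D\|_2,\qquad \liminf_n\frac{\|S_n(h)\|_2}{\sqrt n}\ge\|D\|_2 .
\]
\end{lemma}

\noindent{\bf Proof.} We have $\|S_n(h)-S_n(D)\|_1\le2\|g\|_1$. If $D\in\LL^2$, (A) gives the first claim. It also shows that $S_n(h)/\sqrt n$ converges in distribution to $\mathcal N(0,\|D\|_2^2)$, and Fatou's lemma gives the second claim. If $D\notin\LL^2$, then $S_n(D^2)/n\to\infty$ a.s. By (B), for every $\lambda>0$,
\[
3\|S_n(D)\|_1/\sqrt n\ge\lambda\,\p\big(S_n(D^2)>\lambda^2n\big)\to\lambda .
\]
So both limits are infinite. \hfill$\square$

\medskip

Now put
\[
u=m+(I-U)g_1,\qquad b(p)=\|S_p(u)\|_2/\sqrt p .
\]
For fixed $p$, \eqref{dec} shows that $S_p(f)$ is the sum of the $V$-difference $S_p(u)$ and an element of $(I-V)\LL^1$. Apply Lemma \ref{lem} to $S_p(f)$ in the direction $V$, and to $u$ in the direction $U$. This gives
\begin{equation}\label{key}
\lim_qa(p,q)=c\,b(p)\quad\text{for every }p,\qquad\quad \liminf_pb(p)\ge\|m\|_2 .
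\end{equation}

\subsection{Proof of Theorem \ref{th:int}}

By \eqref{key}, $c\|u\|_2=\lim_qa(1,q)$ and $c\|m\|_2\le\liminf_p\lim_qa(p,q)$. Hence $u$, $m$ and $u-m=(I-U)g_1$ lie in $\LL^2$. Exchanging the directions gives $(I-V)g_2\in\LL^2$. \hfill$\square$

\subsection{Proof of Theorem \ref{th:ce}}

Take $\lambda_t=1$ in \eqref{ex}. By \eqref{exbound}, $f\in\LL^2$ and the quantities \eqref{liminf} are finite. Let $p=2^t$. For $0\le i<p$, the coefficient of $U^ie_t$ in $S_p(f)$ is $(p-i)/(2p)$, so $\|S_p(f)\|_2^2\ge p/12$. The variables $V^jS_p(f)$ are i.i.d. Hence, as $q\to\infty$, $S_{p,q}(f)/\sqrt{pq}$ has a normal limit with variance at least $1/12$. Choosing $q\ge p$ large enough for each $p=2^t$, we obtain a sequence along which $\p(|S_{p,q}(f)|>\sqrt{pq})$ is bounded away from $0$. \hfill$\square$

\subsection{Proof of Theorem \ref{th:clt}}\label{sec:clt}

Let $L$ be the limit of $a(p,q)$ and let $\sigma=\|m\|_2$. By \eqref{key}, $b(p)\to L/c$ and $\sigma<\infty$. On the diagonal, \eqref{dec} and the $\LL^1$ ergodic theorem for the centered functions $g_1,g_2$ give
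\[
\|S_{p,p}(f-m)\|_1\le2\|S_{1,p}(g_1)\|_1+2\|S_{p,1}(g_2)\|_1+4\|g_3\|_1=o(p).
\]
So $L=c\sigma$ by (C), and therefore $b(p)\to\sigma$.

For large $p$ we have $S_p(u)\in\LL^2$, and the parallelogram identity reads
\[
\frac{\|S_p(u-m)\|_2^2}p=2b(p)^2+2\sigma^2-\frac{\|S_p(u+m)\|_2^2}p .
\]
Since $u+m=2m+(I-U)g_1$, Lemma \ref{lem} shows that the last fraction has lower limit at least $4\sigma^2$. Hence the left side tends to $0$. As $S_p(u-m)$ is a $V$-difference,
\[
\|S_{p,q}((I-U)g_1)\|_2=\sqrt q\,\|S_p(u-m)\|_2=o(\sqrt{pq}).
\]
By symmetry the same holds for $(I-V)g_2$. The sums of the last term of \eqref{dec} have $\LL^1$-norm at most $4\|g_3\|_1$. Thus $\|S_{p,q}(f-m)\|_1=o(\sqrt{pq})$, and (C) gives the normal limit. \hfill$\square$

\section{Extension to higher dimensions}\label{sec:d}

Let $T_1,\dots,T_d$ be commuting ergodic automorphisms with operators $U_1,\dots,U_d$, and let $U^z=\prod_sU_s^{z_s}$. Let $(\F_z)_{z\in\Z^d}$ be a stationary, increasing, completely commuting filtration. Denote by $E_s$ the conditional expectation given $\bigvee_{z:\,z_s=-1}\F_z$, and define $U_s$-differences as before. For $n=(n_1,\dots,n_d)$ and a centered $\F_0$-measurable $f\in\LL^1$, put
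\[
|n|=\prod_sn_s,\qquad S_n(h)=\sum_{0\le z_s<n_s}U^zh,\qquad a(n)=\frac{\|S_n(f)\|_1}{\sqrt{|n|}} .
\]
For $J\subseteq[d]=\{1,\dots,d\}$, let $n_J$ be $n$ with its coordinates outside $J$ replaced by $1$. The projective condition becomes
\begin{equation}\label{projd}
G=\sum_{z\in\N^d}\E(U^zf|\F_0)\quad\text{converges in $\LL^1$, along rectangular partial sums.}
\end{equation}
The telescoping used for \eqref{dec}, done in each coordinate, gives $f=\prod_s(I-U_sE_s)G$. Expanding,
\[
f=\sum_{J\subseteq[d]}f_J,\qquad f_J=\prod_{s\in J}(I-U_s)E_s\prod_{s\notin J}(I-E_s)\,G .
\]
Here $f_J\in\prod_{s\in J}(I-U_s)\LL^1$, and $f_J$ is a $U_s$-difference for $s\notin J$. Write $m=f_\emptyset$.

\begin{theorem}\label{th:d}
Assume \eqref{projd}.
\begin{itemize}
\item[(i)] Suppose that every nonempty $K\subseteq[d]$ has an ordering $s_1,\dots,s_k$ for which $\liminf_{n_{s_1}}\cdots\liminf_{n_{s_k}}a(n_K)<\infty$. Then $f_J\in\LL^2$ for all $J\ne[d]$.
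\item[(ii)] Suppose that $m\in\LL^2$. Then $\|S_n(f-m)\|_1=o(\sqrt{|n|})$ if and only if $\limsup_na(n)\le c\|m\|_2$. In that case $S_n(f)/\sqrt{|n|}$ converges in distribution to $\mathcal N(0,\|m\|_2^2)$.
\end{itemize}
\end{theorem}

In the plane, the diagonal shows that a limit of $a(n)$ can only be $c\|m\|_2$. For $d=3$ this is no longer so, and the existence of the limit does not imply the central limit theorem.

\begin{theorem}\label{th:ce3}
For $d=3$ there is an example in which the series \eqref{projd} converges absolutely in $\LL^1$, $\sup_n\|S_n(f)\|_2/\sqrt{|n|}<\infty$ and $\lim_na(n)=c$, but $S_n(f)/\sqrt{|n|}$ does not converge in distribution. Along one sequence of boxes it has a non-normal limit.
\end{theorem}

This example satisfies every hypothesis of \cite[Theorem 10]{LMV}. It differs from the non-normal limits studied in \cite{V26}, which concern orthomartingales for actions with no ergodic generator.

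\subsection{Proof of Theorem \ref{th:d}}

Let $F_J=\sum_{J'\subseteq J}f_{J'}$, so that $F_{[d]}=f$. For $s\in J$, $F_J$ is the sum of the $U_s$-difference $F_{J\setminus\{s\}}$ and an element of $(I-U_s)\LL^1$. Let $J\ne[d]$ have complement $\{s_1,\dots,s_k\}$. Apply the first part of Lemma \ref{lem} in the direction $s_k$, and then its second part in the directions $s_{k-1},\dots,s_1$. For fixed $n_J$, this gives
\begin{equation}\label{keyd}
\liminf_{n_{s_1}}\cdots\liminf_{n_{s_k}}a(n)\ge c\,\frac{\|S_{n_J}(F_J)\|_2}{\sqrt{|n_J|}} .
\end{equation}
Under the assumption of (i), taking $n_J=(1,\dots,1)$ shows that $F_J\in\LL^2$ for all $J\ne[d]$. Induction on the size of $J$ then gives $f_J\in\LL^2$.

In (ii), necessity and the normal limit follow from (C). Assume conversely that $\limsup a(n)\le c\sigma$, where $\sigma=\|m\|_2$. We prove by induction on the size of $J$ that
\begin{equation}\label{ind}
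\|S_{n_J}(f_J)\|_2=o(\sqrt{|n_J|})\qquad(J\ne\emptyset,\ J\ne[d]).
\end{equation}
By orthogonality in the directions outside $J$, \eqref{ind} remains true when $n_J$ is replaced by $n_K$ with $K\supseteq J$. So the induction hypothesis lets us replace $F_J$ by $m+f_J$ in \eqref{keyd}, and
\[
\limsup\|S_{n_J}(m+f_J)\|_2^2/|n_J|\le\sigma^2 .
\]
The sums $S_{n_J}(f_J)$ are bounded in $\LL^1$. Hence (C), applied in the directions of $J$, and Fatou's lemma give
\[
\liminf\|S_{n_J}(2m+f_J)\|_2^2/|n_J|\ge4\sigma^2 .
\]
The parallelogram identity for $S_{n_J}(m+f_J)$ and $S_{n_J}(m)$ now yields \eqref{ind}. Finally, $S_n(f_{[d]})$ is bounded in $\LL^1$, and (ii) follows by summing over $J$. \hfill$\square$

\subsection{Proof of Theorem \ref{th:ce3}}

On a box with sides close to $2^{x_1},2^{x_2},2^{x_3}$, our field will behave like a white noise $\sum_kY_k(x)$. The layers with $k\ge(x_1+x_2+x_3)/2$ are too sparse to affect the limit law. Each layer has three parts, chosen so that the variances of the remaining layers add up to nearly $1$ for every shape of box. A small correlation between two of the parts then changes the standard deviation to $1\pm\delta$ with a random sign. This leaves the first absolute moment unchanged.

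Below, $C$ denotes absolute constants and $|x|_1=|x_1|+|x_2|+|x_3|$.

\medskip

\noindent{\it Step 1: construction.} Let $\theta$ have the Haar distribution on the dyadic integers, and put $\beta_k=2^kk^3$. For $k\ge1$, $1\le r\le5$ and $z\in\Z^3$, take symmetric variables $e_{k,r,z}$, independent of each other and of $\theta$, such that $|e_{k,r,z}|$ equals $\beta_k$ with probability $\beta_k^{-2}$ and $0$ otherwise. Write $e_{k,r}=e_{k,r,0}$. The map $T_s$ adds $1$ to $\theta$ and shifts $z$ in the direction $s$. It is ergodic, being the product of an ergodic rotation and a Bernoulli shift. By independence, the filtration $\F_z=\sigma(\theta,\ e_{k,r,z'}:z'\le z)$ is completely commuting.

For $R$ a power of two, let $\xi_R=\pm1$ according to the digit of $2^{4R}$ in $\theta$, and let
\[
\varphi_R(t)=(1-|8t/R-7|)_+,\qquad\psi_R(t)=(1-|4t/R-5|)_+ .
\]
These functions vanish outside $(3R/4,R)$ and $(R,3R/2)$ respectively. For $R\le k<2R$, put $\Delta_k=\psi_R(k+1)-\psi_R(k)$ and $\Delta_k'=\psi_R(k+1)^2-\psi_R(k)^2$. With $\varepsilon=10^{-3}$, define for $t\in\N$
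\begin{align*}
\eta_{k,1}(t)&=\gamma_1e_{k,1}+\sqrt{\varepsilon/k}\,\big(\varphi_R(t)e_{k,4}+\varphi_R(t)^2e_{k,5}\big),\\
\eta_{k,2}(t)&=\gamma_2e_{k,2}+\sqrt{\varepsilon k}\,\big(\xi_R\Delta_k\varphi_R(t)e_{k,4}+\tfrac\varepsilon2\Delta_k'\varphi_R(t)^2e_{k,5}\big),\\
\eta_{k,3}(t)&=\gamma_3e_{k,3},
\end{align*}
where the numbers $\gamma_s=\gamma_s(k,t)\ge0$ are determined by
\[
\E(\eta_{k,s}(t)^2|\theta)=\frac t{k(k+1)} .
\]
This is possible. Indeed $|\Delta_k|\le8/k$ and $|\Delta_k'|\le16/k$, so the terms in $e_{k,4},e_{k,5}$ contribute at most $65\varepsilon/k$. They vanish unless $t>3k/8$, in which case the right side is at least $3/(16k)$.

The sign of each coefficient does not depend on $t$, and its square changes by at most $C/k^2$ from $t$ to $t+1$. Since $|\sqrt v-\sqrt w|^2\le|v-w|$, we get
\begin{equation}\label{lip}
\|\eta_{k,s}(t+1)-\eta_{k,s}(t)\|_2\le C/k .
\end{equation}
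For $x\in\N^3$, put
\[
\chi_{k,s}(x)=\one_{\{x_s\le k\}}-\sum_{l\ne s}\one_{\{x_s+x_l\le k\}},\qquad Y_k(x)=\sum_{s=1}^3\chi_{k,s}(x)\,\eta_{k,s}(x_s),
\]
and $Y(x)=\sum_kY_k(x)$. We have $|\chi_{k,s}|\le1$, and $\chi_{k,s}(x)=0$ for $k<x_s$. Hence $\|Y(x)\|_2\le3$ and
\begin{equation}\label{layer}
\|Y_k(x)\|_1\le9/\beta_k,\qquad|Y_k(x)|\le9\beta_k,\qquad\E(Y_k(x)^2|\theta)\le9/k .
\end{equation}
When one coordinate of $x$ increases by $1$, $\chi_{k,s}(x)$ changes for at most three values of $k$, all of them at least $x_s$. With \eqref{lip} and the orthogonality of the layers, this gives
\begin{equation}\label{slow}
\|Y(x')-Y(x)\|_2^2\le C/\min_sx_s\qquad\text{if }|x'-x|_1=1 .
\end{equation}
Let $B_t^{(s)}$ and $Q_t^{(s)}$ be the operators of Section \ref{sec:ex} built from $U_s$, and let $Q_j=\prod_sQ^{(s)}_{j_s}$. We set
\[
f=\sum_{j\in\N^3}Q_jY(j).
\]
Each $Y(j)$ has orthogonal translates, so $\|Q_jY(j)\|_2\le3\cdot2^{-|j|_1/2}$. Thus the series converges in $\LL^2$, and $f$ is centered and $\F_0$-measurable.

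\medskip

\noindent{\it Step 2: the projective condition.} By dominated convergence we may sum layer by layer. In each layer, the sums over the coordinates $j_l$, $l\ne s$, telescope, and
\[
f=\sum_{k\ge1}\sum_{s=1}^3\sum_{t=0}^kQ_t^{(s)}\Big(\sum_{l\ne s}B^{(l)}_{k-t+1}-I\Big)\eta_{k,s}(t).
\]
Each summand is a combination of variables $U^{-y}\eta_{k,s}(t)$ with $y\ge0$ and $\prod_l(y_l+1)\le2^{k+2}$. The absolute values of its coefficients add up to at most $3$. Moreover $\|\eta_{k,s}(t)\|_1\le3/\beta_k$, and $\E(U^{z-y}\eta_{k,s}(t)|\F_0)=0$ unless $z\le y$. Therefore
\[
\sum_{z\in\N^3}\|\E(U^zf|\F_0)\|_1\le C\sum_kk2^k/\beta_k<\infty .
\]

\noindent{\it Step 3: reduction to independent terms.} Let $x_s=\lfloor\log_2n_s\rfloor$. If $Y$ has orthogonal translates, the $\LL^2$-norm of a product filter applied to $Y$ factorizes over the coordinates. So \eqref{filter} gives
\[
\|S_n(Q_jY)\|_2\le\sqrt{8|n|}\;2^{-|j-x|_1/2}\|Y\|_2 .
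\]
Hence $\|S_n(f)\|_2\le C\sqrt{|n|}$. Since $Y(x)=\sum_jQ_jY(x)$, we also have
\[
\frac{\|S_n(f-Y(x))\|_2}{\sqrt{|n|}}\le C\sum_j2^{-|j-x|_1/2}\|Y(j)-Y(x)\|_2 .
\]
This tends to $0$ by \eqref{slow} and dominated convergence in the variable $j-x$.

Put $H=\lceil|x|_1/2\rceil$, so that $2^{2H-1}\le|n|\le2^{2H+3}$. By \eqref{layer}, the layers $k\ge H$ contribute at most $\sqrt{|n|}\sum_{k\ge H}9/\beta_k=O(H^{-3})$ to the $\LL^1$-norm of $S_n(Y(x))/\sqrt{|n|}$. So $S_n(f)/\sqrt{|n|}-Z_n\to0$ in $\LL^1$, where
\[
Z_n=\frac1{\sqrt{|n|}}\sum_{k<H}\ \sum_{0\le z_s<n_s}U^zY_k(x).
\]
Given $\theta$, the terms of $Z_n$ are independent and centered. By \eqref{layer}, those with $k<H-\sqrt H$ are bounded by $CH^32^{-\sqrt H}$, and the others have total variance $O(H^{-1/2})$. Thus Lindeberg's condition holds, uniformly in $\theta$.

\medskip

\noindent{\it Step 4: the conditional variance.} If $k<H$, then $2k<|x|_1$, so at most one of the two subtracted indicators in $\chi_{k,s}(x)$ is nonzero. Hence $\chi_{k,s}(x)=\one_{\{x_s\le k<w_s\}}$, where $w_s=x_s+\min_{l\ne s}x_l$. The square terms in $\sum_{k<H}\E(Y_k(x)^2|\theta)$ therefore add up to
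\[
\sum_s\ \sum_{x_s\le k<H\wedge w_s}\frac{x_s}{k(k+1)}=\sum_s\Big(1-\frac{x_s}{H\wedge w_s}\Big)_+=1+O(1/H).
\]
To check the last equality, assume by symmetry that $x_1\ge x_2\ge x_3$. If $x_1\ge x_2+x_3$, then $x_2+x_3\le H\le x_1$, and the three terms are $0$, $x_3/(x_2+x_3)$ and $x_2/(x_2+x_3)$. Otherwise $x_1\le H\le x_2+x_3$, and the sum is $3-|x|_1/H$.

For general $x$, let $R$ be the power of two with $R/2<x_1\le R$, and put
\[
\rho=\varepsilon\varphi_R(x_1)\varphi_R(x_2),\qquad\delta=\delta(x)=\rho\,\psi_R(H)\in[0,\varepsilon].
\]
The only cross term is $2\E(\eta_{k,1}(x_1)\eta_{k,2}(x_2)|\theta)$. It equals $2\xi_R\rho\Delta_k+\rho^2\Delta_k'$ for $R\le k<2R$, and $0$ for other $k$. When it is nonzero, $x_1,x_2\in(3R/4,R)$ and $R\le k<3R/2$, so that $x_1,x_2\le k<x_1+x_2$. If also $k<H$, then $x_1+x_3=|x|_1-x_2>k$, and likewise $x_2+x_3>k$. Hence $\chi_{k,1}(x)=\chi_{k,2}(x)=1$ for these $k$, and the cross terms telescope to $2\xi_R\delta+\delta^2$. We obtain
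\[
\E(Z_n^2|\theta)=\frac1{|n|}\sum_{0\le z_s<n_s}(1+\delta\,U^z\xi_R)^2+O(1/H).
\]
If $\delta\ne0$, then $H<3R/2$, so $z_1+z_2+z_3<|n|\le2^{3R+3}$ throughout the box. Outside an event of probability at most $2^{3-R}$, adding these integers to $\theta$ does not change the digit of $2^{4R}$. Since $R\ge x_1\to\infty$, it follows that $\E(Z_n^2|\theta)-(1+\delta\xi_R)^2\to0$ in probability.

\medskip

\noindent{\it Step 5: conclusion.} Consider any sequence with $\min_sn_s\to\infty$ along which $\delta(x)$ converges, say to $\delta_*$. By Lindeberg's theorem, applied conditionally on $\theta$, $S_n(f)/\sqrt{|n|}$ converges in distribution to $(1+\delta_*\xi)N$, where $\xi$ is a fair sign and $N$ is an independent standard normal variable. This limit has first absolute moment $c$ for every $\delta_*\in[0,\varepsilon]$. The normalized sums are bounded in $\LL^2$, so $a(n)\to c$ along the sequence. By compactness of $[0,\varepsilon]$, $\lim_na(n)=c$.

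Now let $R\to\infty$ through powers of two. For $n=(2^R,2^R,2^R)$ we have $\delta=0$, and the limit is $N$. For $n=(2^{7R/8},2^{7R/8},2^{3R/4})$ we have $H=5R/4$ and $\delta=\varepsilon$. The limit is then $(1+\varepsilon\xi)N$, which is not normal because its fourth moment exceeds three times the square of its variance. \hfill$\square$

\end{document}
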